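\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\shift}{\mathsf\Sigma}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\HH}{\operatorname{H}}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
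\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Non-rigid modules of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D07 (primary), 13D02, 13D22 (secondary)}
\keywords{Rigidity of Tor, finite length, finite projective dimension, short modules}

\begin{abstract}
A module of finite length and finite projective dimension need not be rigid.
For each $d\ge3$ and each $Z\subseteq\{1,\dots,d-2\}$, such a module $M$ is
constructed over a Gorenstein local ring of dimension $d$, along with a module
$N$ of length $3$, so that $Z$ is the set of indices $0\le i\le d$ with
$\Tor_i(M,N)=0$. The main step produces finite free resolutions of modules of
finite length, with Betti numbers prescribed up to a multiple, whose matrices
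have linearly independent entries modulo $\fm^2$. Non-rigid examples are also
obtained over Veronese subrings of polynomial rings.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with gaps in the sequence $\Tor^R_i(M,N)$, where $M$ and $N$
are finite modules over a local ring $(R,\fm,k)$. One calls $M$ \emph{rigid} if
no gaps occur: for every $N$, the vanishing of $\Tor_i^R(M,N)$ forces that of
$\Tor_j^R(M,N)$ for all $j\ge i$.

Auslander \cite{Au} and Lichtenbaum \cite{Li} proved that modules over regular
rings are rigid. The conjecture that all modules of finite projective dimension
are rigid was disproved by Heitmann \cite{He}, and Tchernev \cite{Tc} gave
further examples; see the survey \cite{CW}. Their modules have projective
dimension $2$ and positive rank. They come from universal resolutions, which
give no control over supports.

Modules of \emph{finite length} and finite projective dimension lie at the
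opposite extreme, and for them there was evidence in favor of rigidity. The
basic examples are resolved by Koszul complexes, so they are rigid. Peskine and
Szpiro \cite[II.1.4]{PS} proved that torsion modules of projective dimension at
most $2$ are rigid, which covers all examples in dimension at most $2$. The
exotic modules of Dutta, Hochster, and McLaughlin \cite{DHM} and of Roberts and
Srinivas \cite{RS} are detected by Euler characteristics, not by the vanishing
of individual Tor modules. To the best of our knowledge, the finite length case
of the conjecture has remained open in every dimension $d\ge3$.

Our first result, which follows from Corollaries \ref{cor:sets} and
\ref{cor:both}, settles it. Not only do gaps occur, they can have any length
and any pattern.

\begin{itheorem}\label{i1}
Let $k$ be a field, $d\ge3$ an integer, and $Z$ a subset of $\{1,\dots,d-2\}$.

There exist a $d$-dimensional Gorenstein local ring $(R,\fm,k)$, a module $M$ of
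finite length and finite projective dimension, and a module $N$ of length $3$,
such that
\[
\{\,i\mid 0\le i\le d\ \text{ and }\ \Tor_i^R(M,N)=0\,\}=Z\,.
\]

The same equality also holds for some $N$ of finite projective dimension.
\end{itheorem}

The last assertion concerns the situation of \cite[Question 3.2(ii)]{CW}, with
the added constraint that $M$ has finite length.

The module $N$ is \emph{short}, in the sense that $\fm^2N=0$. We handle such
modules as Avramov, Iyengar, and \c Sega do in \cite[\S\S2--3]{AIS}: every
multiplication table defines a short module, and the vanishing of Tor is a
maximal rank condition on matrices that depend linearly on the table. In
\cite{AIS} the table is tested against the resolution of $k$. Here it is tested
against the resolution of $M$, and the matrices can be chosen at will once the
entries of that resolution are independent modulo $\fm^2$. Playing such a
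resolution against a module of length $3$ is Heitmann's idea.

The difficulty is to reconcile independent entries with finite length. Theorem
\ref{thm:independent} shows that no constraint on ratios of Betti numbers stands
in the way.

\begin{itheorem}\label{i2}
Let $k$ be a field, let $r_1,\dots,r_d$ be positive integers, and set
$r_0=0=r_{d+1}$.

There exist an integer $m\ge1$, a reduced Cohen--Macaulay local ring $(R,\fm,k)$
of dimension $d$ and minimal multiplicity, and an exact sequence
\[
0\to F_d\xrightarrow{\partial_d}F_{d-1}\to\cdots\to F_1
\xrightarrow{\partial_1}F_0\to M\to0
\]
with $M$ of finite length and $F_i$ free of rank $m(r_i+r_{i+1})$, such that the
entries of $\partial_1,\dots,\partial_d$, taken together, are part of a minimal
generating set of $\fm$.
\end{itheorem}

The ring $R$ comes from a chain of affine spaces glued along hyperplanes. Every
space carries the same resolution, and neighboring copies are patched, in the
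manner of Milnor \cite[\S2]{Mi}, by an automorphism that exists only on the
hyperplane. The point, established in Section \ref{sec:flexible}, is that after
a suitable direct summand is added, these automorphisms generate a large group.
The Betti numbers are supplied by the pure resolutions of Eisenbud and Schreyer
\cite{ES}, through a limit argument of Berkesch, Erman, Kummini, and Sam
\cite{BEKS}. Gluing has recently been used by KC \cite{KC} for a different
purpose, to build modules of finite projective dimension with unexpected
supports.

The rings above have many components. By a separate argument, Theorem
\ref{thm:veronese} yields a gap over normal domains with isolated singularities.

\begin{itheorem}\label{i3}
Let $k$ be an infinite field and $d\ge3$ an integer.

For $n\gg0$, the local ring at the vertex of the $2n$th Veronese subring of
$k[x_1,\dots,x_d]$ has a non-rigid module of finite length and finite projective
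dimension.
\end{itheorem}

Neither construction decides what happens when $M$ and $N$ both have finite
length \emph{and} both have finite projective dimension.

\section*{Notation}

Local rings are commutative and noetherian, and modules are finite unless they
arise as localizations or direct limits. Length is denoted by $\ell$. The set of
integers $i$ with $a\le i\le b$ is written $[a,b]$.

Complexes are indexed homologically, with $(\shift^sF)_i=F_{i-s}$. A complex $F$
of finite free modules over $(R,\fm,k)$ is \emph{minimal} if
$\partial(F)\subseteq\fm F$. We then set
\[
V(F)=F\otimes_Rk\,,\qquad\beta_i(F)=\rank_kV_i(F)\,,\qquad
\beta(F)=(\beta_i(F))_i\,.
\]
The same notation is used over a polynomial ring, with $\fm$ the ideal of the
variables.

We use the Acyclicity Lemma \cite[I.1.8]{PS} in the following form. If $F$ is a
complex of finite free modules, concentrated in degrees $[0,d]$, with homology
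of finite length, and $X$ is a module with $\depth X\ge d$, then
$\HH_i(F\otimes_RX)=0$ for $i>0$.

\section{Short modules and independent entries}\label{sec:short}

Throughout this section $(R,\fm,k)$ is a local ring, and $F$ is the minimal free
resolution of a module $M\ne0$ of finite length and of finite projective
dimension $d\ge1$. We write $V_i=V_i(F)$ and $b_i=\beta_i(F)$.

\begin{chunk}\label{ch:ranks}
The Auslander--Buchsbaum Equality gives $\depth R=d$. Thus $F$ becomes split
exact at each associated prime of $R$. The ranks $r_i$ of the localized maps
$\partial_i$ satisfy
\[
b_i=r_i+r_{i+1}\qquad\text{with}\qquad r_0=0=r_{d+1}\,,
\]
so they do not depend on the prime. For $i\in[1,d]$ the image of $\partial_i$ is
a non-zero submodule of a free module, whence $r_i>0$.

The complex $F^\dagger=\shift^d\Hom_R(F,R)$ is the minimal free resolution of
the module of finite length $M^\dagger=\Ext^d_R(M,R)$.

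If $N\ne0$ has finite length, then $\Tor_0^R(M,N)\ne0$ by Nakayama's Lemma, and
$\Tor_d^R(M,N)\ne0$ because it contains $F_d\otimes_R(0:_N\fm)$.
\end{chunk}

\begin{chunk}\label{ch:short}
Let $N$ be a short module and $N_1$ a submodule with
$\fm N\subseteq N_1\subseteq(0:_N\fm)$. Set $N_0=N/N_1$. As $F$ is minimal, the
map $\partial_i\otimes N$ factors as
\[
F_i\otimes_RN\twoheadrightarrow V_i\otimes_kN_0\xrightarrow{\ \delta_i\ }
V_{i-1}\otimes_kN_1\hookrightarrow F_{i-1}\otimes_RN\,.
\]
As in the proof of \cite[3.7]{AIS}, this yields
\begin{equation}\label{eq:short}
\ell\bigl(\Tor_i^R(M,N)\bigr)=\rank_k\Ker(\delta_i)+\rank_k\Coker(\delta_{i+1})\,.
\end{equation}
\end{chunk}

\begin{chunk}\label{ch:independent}
We say that $F$ has \emph{independent entries} if, for some choice of bases, the
$\sum_ib_ib_{i-1}$ entries of the matrices $\partial_1,\dots,\partial_d$ have
linearly independent classes in $\fm/\fm^2$.
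\end{chunk}

\begin{proposition}\label{prop:tables}
Assume that $R$ has a coefficient field and $F$ has independent entries.

For all $p,q\ge1$, every family of $k$-linear maps
$V_i\otimes_kk^p\to V_{i-1}\otimes_kk^q$, with $i\in[1,d]$, is the family
$(\delta_i)$ of some short module $N$ with $N_0=k^p$ and $N_1=k^q$.
\end{proposition}

\begin{proof}
One has $R/\fm^2=k\oplus\fm/\fm^2$. Thus each linear map
$\mu\colon\fm/\fm^2\to\Hom_k(k^p,k^q)$ is the multiplication table of an
$R$-module $N=k^p\oplus k^q$ with $\fm k^q=0$; compare \cite[2.3]{AIS}. The block
matrix of $\delta_i$ is obtained by applying $\mu$ to the entries of
$\partial_i$. Since these are independent, $\mu$ can be given arbitrary values
on them.
\end{proof}

There is one obstruction to the gaps that a short module can produce.

\begin{proposition}\label{prop:ends}
If $d\ge2$ and $N\ne0$ is short, then $\Tor_1^R(M,N)$ and $\Tor^R_{d-1}(M,N)$
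are not both zero.
\end{proposition}

\begin{proof}
Set $N_1=\fm N$, $p=\ell(N_0)$, and $q=\ell(N_1)$; thus $p>0$. If both modules
vanish, then \eqref{eq:short} shows that $\delta_1$ is injective and $\delta_d$
is surjective, so $pb_1\le qb_0$ and $pb_d\ge qb_{d-1}$. From \ref{ch:ranks} we
get $b_1>b_0$ and $b_{d-1}>b_d$. This gives $q>p$ and $p>q$, which is absurd.
\end{proof}

\section{Flexible resolutions}\label{sec:flexible}

Here $k$ is a field, $d$ is a positive integer, $S=k[x_1,\dots,x_d]$, and
$\fn=(x_1,\dots,x_d)$. Let $\cF$ be the class of minimal graded free resolutions
of graded $S$-modules of finite length. It is closed under finite direct sums
and under $F\mapsto F^\dagger$, and it contains the Koszul complex $K$ on
$x_1,\dots,x_d$. Maps preserve homological degrees, but \emph{they are not
required to preserve internal degrees}.

\begin{chunk}\label{ch:sectional}
For $F,G\in\cF$, we call a linear map $V(F)\to V(G)$ \emph{sectional} if for some
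$j\in[1,d]$ it is induced by a morphism of complexes $F/x_jF\to G/x_jG$.

For $E\in\cF$, let $\cA(E)$ be the subalgebra of $\prod_i\End_k(V_i(E))$
generated by the sectional maps. When it is the whole algebra, we say that $E$
is \emph{flexible}.

Each morphism $F\to G$ induces a sectional map. A sectional map between direct
summands of $E$, extended by zero, is a sectional endomorphism of $V(E)$. We
make such extensions without comment.
\end{chunk}

\begin{theorem}\label{thm:flexible}
Let $r_1,\dots,r_d$ be positive integers and set $r_0=0=r_{d+1}$.

There exist an integer $m\ge1$ and a flexible $E\in\cF$, having $K$ as a direct
summand, with $\beta_i(E)=m(r_i+r_{i+1})$ for $i\in[0,d]$.
\end{theorem}

The proof is given at the end of the section, after some preparation.

\begin{lemma}\label{lem:sums}
If $E$ is flexible and $E'\in\cF$ is a direct summand of some $E^n$, then
$E\oplus E'$ is flexible.
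\end{lemma}

\begin{proof}
The identity of $V(E\oplus E')$ equals $\sum_lu_lv_l$, where $v_l$ and $u_l$ are
induced by morphisms $E\oplus E'\to E$ and $E\to E\oplus E'$. Every endomorphism
$\varphi$ of $V(E\oplus E')$ then equals
$\sum_{l,l'}u_l(v_l\varphi u_{l'})v_{l'}$, and each $v_l\varphi u_{l'}$ lies in
$\cA(E)$.
\end{proof}

\begin{lemma}\label{lem:koszul}
The complex $K$ is flexible.
\end{lemma}

\begin{proof}
Let $\{e_I\}_{I\subseteq[1,d]}$ be the standard basis of $K$. Write
$\varepsilon_j$ for left multiplication by $e_j$ and $\iota_j$ for contraction
with the dual basis vector. The differential of $K/x_jK$ is
$\sum_{l\ne j}x_l\iota_l$. It anticommutes with $\varepsilon_j$ and with every
$\iota_i$, so $\varepsilon_j\iota_i$ is sectional for all $i,j\in[1,d]$.

The product
$\prod_{j\in I}\varepsilon_j\iota_j\cdot\prod_{j\notin I}(1-\varepsilon_j\iota_j)$
is the projection of $V(K)$ onto $ke_I$. For $i\in I$ and $j\notin I$, the map
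$\varepsilon_j\iota_i$ sends $e_I$ to $\pm e_{I\cup\{j\}\smallsetminus\{i\}}$. It
follows that $\cA(K)$ contains the matrix unit $e_I\mapsto e_{I'}$ whenever
$|I|=|I'|$.
\end{proof}

\begin{chunk}\label{ch:level}
For $j\in[0,d]$ set $S^{[j]}=k[x_1,\dots,x_j]$, and let $K^{>j}$ be the Koszul
complex on the variables of $k[x_{j+1},\dots,x_d]$. Let $\cF_j\subseteq\cF$
consist of the complexes isomorphic to $G\otimes_kK^{>j}$, where $G$ is the
minimal resolution of a graded $S^{[j]}$-module of finite length.

One has $\cF_d=\cF$, and $\cF_0$ consists of direct sums of copies of $K$. Each
class $\cF_j$ is closed under direct sums and, as Koszul complexes are
self-dual, under $F\mapsto F^\dagger$.
\end{chunk}

\begin{lemma}\label{lem:level}
For $j\ge1$ and $F\in\cF_j$ there exist $F'\in\cF_{j-1}$, an injective sectional
map $V(F)\to V(F')$, and a surjective sectional map $V(F')\to V(F)$.
\end{lemma}

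\begin{proof}
Write $F=G\otimes_kK^{>j}$, and set $T=S^{[j-1]}$ and $\overline G=G/x_jG$. Since
$T$ has projective dimension $1$ over $S^{[j]}$, one has $\HH_i(\overline G)=0$
for $i\ge2$. Thus $\shift^{-1}(\overline G/\overline G_0)$ is the minimal
resolution of the graded $T$-module $C=\Coker(\overline G_2\to\overline G_1)$.

Choose $s$ larger than the internal degrees of all elements in a homogeneous
basis of $\overline G$. Then $\Tor^T(C,k)$ lies in internal degrees below $s$,
and $\Tor^T(C_{\ge s},k)$ lies in degrees at least $s$. Therefore the map
\[
\Tor^T(C,k)\to\Tor^T(C/C_{\ge s},k)
\]
is injective. Let $G''$ be the minimal resolution of the $T$-module of finite
length $C/C_{\ge s}$. Lifting $C\to C/C_{\ge s}$, we get a morphism
$\overline G\to\overline G/\overline G_0\to\shift G''$ that is injective on $V_i$
for every $i\ge1$.

Let $G'$ be the minimal resolution over $T$ of $\HH_0(\overline G)\otimes_Tk$. The
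surjection from $\HH_0(\overline G)$ lifts to a morphism $\overline G\to G'$ that
is bijective on $V_0$. For $L=G'\oplus G''$ we obtain a morphism
$\overline G\to L\oplus\shift L$ that is injective on $V$.

The complex $F^+=L\otimes_kK^{>j-1}$ lies in $\cF_{j-1}$ and satisfies
\[
F^+/x_jF^+\cong(L\oplus\shift L)\otimes_kK^{>j}\,.
\]
Tensoring the morphism above with $K^{>j}$ yields $F/x_jF\to F^+/x_jF^+$, and so
an injective sectional map $V(F)\to V(F^+)$.

Apply this construction to $F^\dagger$ and dualize over $S/(x_j)$. The result is
a surjective sectional map $V(F^-)\to V(F)$, where
$F^-=((F^\dagger)^+)^\dagger$. Now set $F'=F^+\oplus F^-$.
\end{proof}

\begin{proposition}\label{prop:summand}
Each non-zero $G\in\cF$ is a direct summand of a flexible $E\in\cF$ that also has
$K$ as a direct summand.
\end{proposition}

\begin{proof}
Set $G^{(d)}=G$. For $j=d,\dots,1$ let $G^{(j-1)}\in\cF_{j-1}$ be obtained from
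$G^{(j)}$ by Lemma \ref{lem:level}, and set $E=\bigoplus_{j=0}^dG^{(j)}$. One has
$G^{(0)}\cong K^r$ with $r\ge1$, so $G^{(0)}$ is flexible by Lemmas
\ref{lem:koszul} and \ref{lem:sums}.

By composition, $\cA(E)$ contains for each $j$ an injective map
$v_j\colon V(G^{(j)})\to V(G^{(0)})$ and a surjective map
$u_j\colon V(G^{(0)})\to V(G^{(j)})$. Every linear map $V(G^{(j)})\to V(G^{(l)})$
factors a $u_l\psi v_j$ for some endomorphism $\psi$ of $V(G^{(0)})$, so it lies
in $\cA(E)$.
\end{proof}

\begin{chunk}\label{ch:pure}
For all integers $a_0<\dots<a_d$, and over every field, there is a non-zero
$G\in\cF$ with $G_i$ generated in degree $a_i$; see \cite[Thm.\,5.1]{ES}. By
Herzog and K\"uhl \cite{HK}, the number
$\beta_i(G)\cdot\prod_{l\ne i}|a_l-a_i|$ does not depend on $i$.

Fix $h\in[1,d]$. For $n\ge2$, let $G^{h,n}$ be such a resolution for
\[
a_l=ln\quad\text{if } l<h\qquad\text{and}\qquad a_l=(l-1)n+1\quad\text{if }l\ge h\,.
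\]
Here $a_h-a_{h-1}=1$, while all other differences grow linearly with $n$. Hence
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{\beta(G^{h,n})}{\beta_h(G^{h,n})}=w_h\,,
\end{equation}
where $w_h\in\mathbb Q^{[0,d]}$ has $1$ in positions $h-1$ and $h$, and $0$
elsewhere. This observation is taken from \cite{BEKS}.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{thm:flexible}}]
The vectors $w_1,\dots,w_d$ form a basis of the hyperplane $\sum_i(-1)^ib_i=0$,
which contains $\beta(G)$ for each $G\in\cF$. The vector $b=\sum_hr_hw_h$ has
positive coordinates in this basis. By \eqref{eq:limit}, we may fix $n$ so that
the vectors $\beta(G^{h,n})$, for $h\in[1,d]$, form a basis in which $b$ still
has positive coordinates.

Let $E'$ be given by Proposition \ref{prop:summand}, applied to
$\bigoplus_hG^{h,n}$. For an integer $c\gg0$, the vector $cb-\beta(E')$ has
positive rational coordinates in the new basis. Clearing denominators, we find
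positive integers $q,n_1,\dots,n_d$ with
\[
qc\cdot b=q\beta(E')+\sum_hn_h\beta(G^{h,n})\,.
\]
The complex $E=(E')^q\oplus\bigoplus_h(G^{h,n})^{n_h}$ is flexible by Lemma
\ref{lem:sums}. Take $m=qc$.
\end{proof}

\section{Chains of affine spaces}\label{sec:chains}

We keep the notation of Section \ref{sec:flexible}. The next result contains
Theorem \ref{i2}.

\begin{theorem}\label{thm:independent}
Let $r_1,\dots,r_d$ be positive integers and set $r_0=0=r_{d+1}$.

There exist an integer $m\ge1$, a $d$-dimensional local ring $R$ with coefficient
field $k$, and an $R$-module of finite length and projective dimension $d$, whose
minimal resolution has independent entries and Betti numbers $m(r_i+r_{i+1})$.

The ring can be chosen to be reduced and Cohen--Macaulay of minimal
multiplicity. Alternatively, it can be chosen to be Gorenstein.
\end{theorem}

The proof uses a family of rings and a group of matrices, which we describe
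first.

\begin{chunk}\label{ch:chain}
Given $j_1,\dots,j_n\in[1,d]$, consider the graded ring
\[
Q=\{(f_0,\dots,f_n)\in S^{n+1}\mid f_t\equiv f_{t-1}\bmod x_{j_t}\ \text{ for }t\in[1,n]\}\,,
\]
with projections $\pi_t\colon Q\to S$ and homogeneous maximal ideal $\fq$. View
$S$ as the diagonal subring. Let $y_t\in Q$ have $0$ in positions below $t$, and
$x_{j_t}$ in the remaining ones. One has
\[
(f_0,\dots,f_n)=f_0+\sum_{t=1}^n\frac{f_t-f_{t-1}}{x_{j_t}}\,y_t
\qquad\text{and}\qquad y_ty_u=x_{j_t}y_u\quad\text{for }t\le u\,.
\]
Thus $Q$ is a reduced standard graded algebra, free over $S$ with basis
$1,y_1,\dots,y_n$, and $Q/\fn Q\cong k[y_1,\dots,y_n]/(y_1,\dots,y_n)^2$. In
particular, $Q_\fq$ is Cohen--Macaulay of dimension $d$ and of minimal
multiplicity.

The elements with $f_0=\dots=f_{t-1}=0$ form an ideal $I_t$. One has $I_0=Q$ and
$I_{n+1}=0$, and $I_t/I_{t+1}$ is isomorphic to $S$, with $Q$ acting through
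$\pi_t$.
\end{chunk}

\begin{chunk}\label{ch:group}
Let $E\in\cF$ be flexible, with $K$ as a direct summand, and set $F=E^3$ and
$V=V(F)$. Choosing bases, we identify $F$ with $S\otimes_kV$, and its
differential with an element
\[
\partial\in\fn\otimes_k\cH\,,\qquad\text{where}\qquad
\cH=\bigoplus_{i=1}^d\Hom_k(V_i,V_{i-1})\,.
\]
Let $\lambda\in\cH$ be the coefficient of the monomial $x_1$ in $\partial$. As $K$
is a direct summand of $F$, all $d$ components of $\lambda$ are non-zero.

Let $\Gamma_j$ be the group of automorphisms of the complex $F/x_jF$. An element
$g\in\Gamma_j$ is given by invertible matrices over the subring
$k[x_i\mid i\ne j]$ of $S$. We regard it as an automorphism of the underlying
module of $F$, so that
\begin{equation}\label{eq:congruence}
g\partial g^{-1}\equiv\partial\mod x_j\,.
\end{equation}
Let $g(0)$ denote its constant term. Let
$\Gamma\subseteq\prod_i\operatorname{GL}(V_i)$ be the group generated by the
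elements $g(0)$, for $g\in\Gamma_1\cup\dots\cup\Gamma_d$.
\end{chunk}

\begin{lemma}\label{lem:group}
The group $\Gamma$ contains $\prod_{i=0}^d\SL(V_i)$, and the elements
$\gamma\lambda\gamma^{-1}$ with $\gamma\in\Gamma$ span $\cH$ over $k$.
\end{lemma}

\begin{proof}
For an endomorphism $a$ of $V(E)$ and $p\ne q$ in $[1,3]$, let $e_{pq}(a)$ be the
elementary $3\times3$ block matrix with $a$ in position $(p,q)$. Let $\mathcal B$
be the set of those $a$ for which every $e_{pq}(a)$ lies in $\Gamma$. It contains
all sectional maps, including the scalars. It is closed under sums and products,
because of the relations
\[
e_{pq}(a)e_{pq}(a')=e_{pq}(a+a')\qquad\text{and}\qquad
[e_{pr}(a),e_{rq}(a')]=e_{pq}(aa')
\]
for distinct $p,q,r$. As $E$ is flexible, $\mathcal B$ contains every
endomorphism of $V(E)$.

Thus $\Gamma$ contains each elementary matrix of $V_i$ whose row and column
belong to different blocks. The remaining elementary matrices are commutators of
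these, so $\Gamma$ contains $\SL(V_i)$.

As $\SL(V_i)$ spans $\End_k(V_i)$, each $\Hom_k(V_i,V_{i-1})$ is a simple
representation of $\Gamma$. These representations are pairwise non-isomorphic,
since $\SL(V_l)$ acts non-trivially on the $i$th one exactly when
$l\in\{i-1,i\}$. Every subrepresentation of $\cH$ is therefore a sum of some of
them. The one generated by $\lambda$ projects non-trivially to each, so it is
$\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:independent}}]
Take $E$ from Theorem \ref{thm:flexible} and adopt the notation of
\ref{ch:group}. By Lemma \ref{lem:group}, there are
$\gamma_1,\dots,\gamma_c\in\Gamma$ such that the elements
$\gamma_l\lambda\gamma_l^{-1}$ span $\cH$. Write each of
$\gamma_1,\gamma_1^{-1}\gamma_2,\dots,\gamma_{c-1}^{-1}\gamma_c$ as a product of
constant terms of elements of the groups $\Gamma_j$, and concatenate these
words. This gives $g_t\in\Gamma_{j_t}$, for $t\in[1,n]$, such that each $\gamma_l$
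is the constant term of one of the products
\[
h_t=g_1g_2\cdots g_t\,,\qquad\text{where}\qquad h_0=1\,.
\]

Let $Q$ be the ring of \ref{ch:chain} for the sequence $j_1,\dots,j_n$. From
\eqref{eq:congruence} we get
$h_t\partial h_t^{-1}\equiv h_{t-1}\partial h_{t-1}^{-1}\bmod x_{j_t}$, so
\[
\widetilde\partial=(h_0\partial h_0^{-1},\dots,h_n\partial h_n^{-1})
\quad\text{lies in}\quad\fq\otimes_k\cH\,.
\]
It has square zero, and so turns $\widetilde F=Q\otimes_kV$ into a complex.

The ideals $I_t$ give a filtration of $\widetilde F$. Its $t$th quotient is
isomorphic to $F$, with $Q$ acting through $\pi_t$. Consequently $\widetilde F$
is acyclic, and $M=\HH_0(\widetilde F)$ has finite length and is supported at
$\fq$. Over $R=Q_\fq$, the complex $\widetilde F_\fq$ is the minimal resolution
of $M$. Its Betti numbers are three times those of $E$.

A $k$-linear combination of the entries of $\widetilde\partial$ has the form
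$(1\otimes\xi)(\widetilde\partial)$ for a linear form $\xi$ on $\cH$. If it lies
in $\fq^2$, then $(1\otimes\xi)(h_t\partial h_t^{-1})$ lies in $\fn^2$ for each
$t$. As $\partial$ has no constant term, the coefficient of $x_1$ in this
polynomial is $\xi(h_t(0)\lambda h_t(0)^{-1})$. Thus $\xi$ vanishes on a set that
spans $\cH$, so $\xi=0$. The entries are therefore independent.

Finally, let $\omega$ be a canonical module of $R$. The trivial extension
$R'=R\ltimes\omega$ is Gorenstein of dimension $d$; see \cite[3.3.6]{BH}. The
complex $\widetilde F_\fq\otimes_RR'$ has homology of finite length, and it is
acyclic by the Acyclicity Lemma. Its entries are independent, because $R$ is a
retract of $R'$.
\end{proof}

\begin{example}\label{ex:koszul}
By Lemma \ref{lem:koszul} one may take $E=K$ in the construction. The morphisms
$\varepsilon_j\iota_i$ are constant, so the proof of Lemma \ref{lem:group} allows
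all $g_t$ to be constant. Then $\widetilde F$ is a linear resolution over $Q$,
and $M$ has Hilbert series $3(1+ns)$. It is a short Koszul module in the sense of
\cite{AIS}, with Betti numbers $3\binom di$ and independent entries.

When $d\ge2$, the Betti numbers $\binom di$ themselves do not occur with
independent entries. Indeed, such a module is the quotient of $R$ by a regular
sequence, and the entries of its resolution span at most $d$ dimensions in
$\fm/\fm^2$. Thus the factor $m$ in Theorem \ref{thm:independent} cannot be
omitted.
\end{example}

\section{Gaps in Tor}\label{sec:gaps}

Fix a field $k$ and an integer $d\ge2$. Up to a common factor, we can now
prescribe the lengths of all Tor modules except the last two.

\begin{theorem}\label{thm:lengths}
Let $t_0,\dots,t_{d-2}$ be non-negative integers with $t_0>0$.

There exist $m\ge1$, a $d$-dimensional Gorenstein local ring $(R,\fm,k)$, a
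module $M$ of finite length and projective dimension $d$, and a short module $N$
of length $3$, such that
\begin{alignat*}{2}
\ell\bigl(\Tor^R_i(M,N)\bigr)&=mt_i&\quad&\text{for }i\in[0,d-2]\,,\\
\Tor^R_i(M,N)&\ne0&&\text{for }i=d-1,\,d\,.
\end{alignat*}
The ring may be taken instead to be reduced and Cohen--Macaulay of minimal
multiplicity.
\end{theorem}

\begin{proof}
Set $t_{d-1}=0$ and $r_1=b_0=t_0$. For $i\in[1,d-1]$ define
\[
b_i=2b_{i-1}+t_i\qquad\text{and}\qquad r_{i+1}=b_i-r_i\,.
\]
Induction gives $0<r_i\le b_{i-1}$ for $i\in[1,d]$. Setting $b_d=r_d$, we have
$b_d\le b_{d-1}$. Theorem \ref{thm:independent} provides $R$ and $M$, with Betti
numbers $mb_i$ and independent entries.

Apply Proposition \ref{prop:tables} with $p=1$ and $q=2$. For $i\in[1,d-1]$ one
has $b_i\ge2b_{i-1}$, so we may choose $\delta_i\colon k^{mb_i}\to k^{2mb_{i-1}}$
to be surjective. Its kernel then has rank $mt_i$. Choose $\delta_d$ arbitrarily;
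it is not surjective, as $b_d<2b_{d-1}$. Since $\delta_0=0$, the assertions now
follow from \eqref{eq:short} and \ref{ch:ranks}.
\end{proof}

This leads to a complete list of the vanishing patterns of short modules against
modules of finite length and finite projective dimension.

\begin{corollary}\label{cor:sets}
For a subset $Z$ of $[1,d-1]$ the following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item Over some local ring $R$ there are a module $M$ of finite length and
projective dimension $d$, and a short module $N$, with
\[
Z=\{i\in[0,d]\mid\Tor^R_i(M,N)=0\}\,.
\]
\item Condition {\rm(i)} holds with $\ell(N)=3$ and with $R$ Gorenstein, of
dimension $d$ and with residue field $k$.
\item One has $\{1,d-1\}\not\subseteq Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
(ii)$\implies$(i) is clear, and (i)$\implies$(iii) is Proposition
\ref{prop:ends}.

(iii)$\implies$(ii). If $d-1\notin Z$, use Theorem \ref{thm:lengths} with $t_i=0$
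for $i\in Z$ and $t_i=1$ otherwise.

If $1\notin Z$, the preceding case gives a pair $(M,N)$ for the set
$\{d-i\mid i\in Z\}$. Let $F$ be the minimal resolution of $M$, and let
$(-)^\vee$ denote Matlis duality. The isomorphism
$F^\dagger\otimes_RN^\vee\cong\shift^d(F\otimes_RN)^\vee$ shows that
$(M^\dagger,N^\vee)$ realizes $Z$.
\end{proof}

The next deduction is modeled on Bergh's treatment of complete intersections in
\cite[Thm.\,3.6]{Be}.

\begin{corollary}\label{cor:both}
Let $R$, $M$, and $Z$ be as in Corollary \emph{\ref{cor:sets}(ii)}. There is a
module $N'$ of finite projective dimension with
$Z=\{i\in[0,d]\mid\Tor^R_i(M,N')=0\}$.
\end{corollary}

\begin{proof}
As $R$ is Gorenstein, Auslander and Buchweitz \cite[Thm.\,A]{AB} provide an exact
sequence $0\to N\to N'\to X\to0$, where $N'$ has finite projective dimension and
$\depth X\ge d$. The Acyclicity Lemma gives $\Tor_i^R(M,X)=0$ for $i\ge1$, so
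$\Tor_i^R(M,N')\cong\Tor^R_i(M,N)$ for $i\ge1$. Also, $M\otimes_RN'\ne0$.
\end{proof}

\begin{example}
For $d=3$ and $(t_0,t_1)=(1,0)$, the resolution has the form
\[
0\to R^{3m}\to R^{4m}\to R^{2m}\to R^m\to M\to0\,.
\]
With $\delta_3$ injective, the modules $\Tor^R_i(M,N)$ have lengths
$m,\,0,\,5m,\,6m$. By \cite[II.1.4]{PS}, no such example has smaller projective
dimension.
\end{example}

\section{Normal domains}\label{sec:domains}

In this section $k$ is an infinite field and $d\ge3$. For a given ring we cannot
hope for independent entries. Instead, we start from a gap for a module of
infinite projective dimension and preserve it while making the projective
dimension finite.

\begin{theorem}\label{thm:veronese}
For $n\gg0$, let $R$ be the localization at the homogeneous maximal ideal of the
$2n$th Veronese subring of $k[x_1,\dots,x_d]$.

There exist an $R$-module $M$ of finite length and projective dimension $d$, and
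a short module $N$, with $\Tor_1^R(M,N)=0\ne\Tor_d^R(M,N)$.
\end{theorem}

\begin{chunk}\label{ch:setup}
Until the proof of the theorem, $R$ is any $d$-dimensional Cohen--Macaulay local
ring with coefficient field $k$. For a system of parameters $\bx=x_1,\dots,x_d$
and an integer $s\ge0$, set $A=R/(\bx)$, and let $\mathcal P_s$ be the class of
complexes of finite free $R$-modules, concentrated in degrees $[0,d+s]$, with
homology of finite length. The complexes in $\mathcal P_0$ are acyclic.
\end{chunk}

Shortening such complexes by means of mapping cones is a familiar device; see
\cite{RS}. The next lemma uses \ref{ch:pure} to keep the added terms small.

\begin{lemma}\label{lem:squeeze}
For $s\ge1$ and $X\in\mathcal P_s$ there exist $m\ge1$, a complex
$X'\in\mathcal P_{s-1}$, and a morphism $X'\to X^m$ with the following property.

In degrees at most $2$, the complex $X'\otimes_RA$ equals
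$(X^m\otimes_RA)\oplus U$ and the induced morphism is the projection, where $U$
is a complex of free $A$-modules with zero differential and $\rank_AU_1\le m/2$.
\end{lemma}

\begin{proof}
Set $r=\rank_RX_{d+s}$; we may assume $r\ge1$. The Koszul complexes
$K(e)=K(x_1^e,\dots,x_d^e)$ form a direct system. Its transition maps are the
identity in degree $d$, and are zero modulo $\bx$ in lower degrees. The limit is
a shifted \v Cech complex, which surjects onto its top term $\shift^dR$. The
kernel is a bounded complex of sums of localizations of $R$, in each of which
some $x_j$ is a unit. Thus $\Hom_R(X,-)$ takes this surjection to a surjective
quasi-isomorphism.

It follows that, for some $e$, the morphism $X\to\shift^{d+s}R^r$ given by a basis
of $X_{d+s}$ lifts to $X\to\shift^sK(e)^r$. Composing with a transition map, we
get a morphism $X\to\shift^sK(e+1)^r$ that is bijective in degree $d+s$ and is
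zero modulo $\bx$ in lower degrees.

As $d\ge3$, formula \eqref{eq:limit} with $h=d$ yields a resolution $G$ over
$k[z_1,\dots,z_d]$, such that $r\beta_0(G)$ and $r\beta_1(G)$ are at most $m/2$,
where $m=\beta_d(G)$. The inclusion of the socle $k^m$ into $\HH_0(G)$ lifts to a
morphism from $m$ copies of the Koszul complex to $G$, which is bijective on
$V_d$. Extend scalars along $z_j\mapsto x_j^{e+1}$ and set $L=(G\otimes R)^r$. By
composition we get a morphism
\[
u\colon X^m\to\shift^sL\,,
\]
bijective in degree $d+s$ and zero modulo $\bx$ in lower degrees. The complex $L$
lies in $\mathcal P_0$, and its differential is zero modulo $\bx$.

The shifted cone of $u$ has $X_i^m\oplus L_{i+1-s}$ in degree $i$, and it projects
onto $X^m$. Let $X'$ be the subcomplex obtained by omitting $X^m_{d+s}$ and
$L_d$. The quotient is exact, so $X'$ lies in $\mathcal P_{s-1}$. The omitted
terms have degrees at least $3$, so the assertion holds with
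$U=\shift^{s-1}L\otimes_RA$.
\end{proof}

\begin{proposition}\label{prop:closure}
Let $R$ be as in \emph{\ref{ch:setup}} and let $N$ be a non-zero artinian
quotient ring of $R$. Assume that there are a module $B$ of finite length and an
element $b\in B$, such that $\Tor^R_1(B,N)=0$ and the map $N\to B\otimes_RN$,
given by $\nu\mapsto b\otimes\nu$, is injective.

Then $\Tor_1^R(M,N)=0$ for some $M\ne0$ of finite length and finite projective
dimension.
\end{proposition}

\begin{proof}
Choose $\bx$ so that it annihilates $B$ and $N$. Let $Y=(Y_2\to Y_1\to Y_0)$ be
the beginning of a free resolution of $B$ over $A$. Then
$\HH_i(Y\otimes^{\mathbf L}_RN)\cong\Tor_i^R(B,N)$ for $i\le1$. Lift $b$ to a
morphism $A\to Y$, and let $X$ be the minimal free resolution over $R$ of its
cone. Since $A$ has projective dimension $d$, one has $X\in\mathcal P_2$. There
is a connecting morphism $X\to\shift A$, and the hypotheses on $B$ and $b$ give
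\[
\HH_1(X\otimes_RN)=0\qquad\text{and}\qquad
\HH_2(X\otimes_RN)\twoheadrightarrow\Tor^R_1(A,N)\,.
\]

Apply Lemma \ref{lem:squeeze} twice, with multiplicities $m_1$ and $m_2$, and set
$m=m_1m_2$. We get $P\in\mathcal P_0$ and a morphism $P\to X^m$, such that
$P\otimes_RA=(X^m\otimes_RA)\oplus U$ in degrees at most $2$. Here $U$ has zero
differential, and $U_1\cong A^t$ with $t\le m_2m_1/2+m_2/2\le m$. The complex $P$
resolves a module $M'$ of finite length, and one has
\[
\Tor_1^R(M',N)=U_1\otimes_AN\qquad\text{and}\qquad
\Tor_2^R(M',N)\twoheadrightarrow\HH_2(X^m\otimes_RN)\,.
\]

Each class $\zeta\in\Ext^1_R(M',A^m)$ induces maps
$\zeta_i\colon\Tor^R_i(M',N)\to\Tor^R_{i-1}(A^m,N)$, which depend linearly on
$\zeta$. Let $\xi$ be the class of $P\to X^m\to\shift A^m$. The formulas above
show that $\xi_1=0$ and that $\xi_2$ is surjective. Let $\eta$ be the class of the
cocycle $P_1\to U_1\cong A^t\subseteq A^m$. Then $\eta_1$ is injective.

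For $c\in k$, set $\zeta=\xi+c\eta$. The map $\zeta_1$ is injective for $c\ne0$,
and $\zeta_2$ is surjective for all but finitely many $c$. As $k$ is infinite, we
may arrange for both. The corresponding extension $0\to A^m\to M\to M'\to0$
defines a non-zero module of finite length and finite projective dimension, and
the long exact sequence gives $\Tor^R_1(M,N)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:veronese}}]
Let $Q_i$ be the space of forms of degree $2ni$. The Veronese ring
$Q=\bigoplus_iQ_i$ is Cohen--Macaulay of dimension $d$. Let $J\subseteq Q_1$ be
spanned by the squares of the monomials of degree $n$. Let $W\subseteq Q_1$ be
spanned by the monomials in which some exponent is at most $1$.

We claim that $JW=Q_2$ for $n\ge d$. Let $x^u$ be a monomial of degree $4n$, and
choose $i$ with $u_i\le4n/3$. One has
$\lfloor u_i/2\rfloor\le n\le\sum_l\lfloor u_l/2\rfloor$. Hence there is a
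monomial $x^v$ of degree $n$, with $v_l\le\lfloor u_l/2\rfloor$ for all $l$ and
with equality for $l=i$. Then $x^{2v}\in J$ and $x^{u-2v}\in W$.

As $n$ grows, $\rank_kJ/\rank_kQ_1$ tends to $2^{1-d}$ and $\rank_kW/\rank_kQ_1$
tends to $0$. Thus $\rank_kJ+2\rank_kW\le\rank_kQ_1$ for $n\gg0$. Consider pairs
of linear maps $W\to Q_1$, with images $W_1$ and $W_2$. Each one of the conditions
\[
JW_1=Q_2\,,\qquad JW_2=Q_2\,,\qquad
\rank_k(J+W_1+W_2)=\rank_kJ+2\rank_kW
\]
defines a non-empty open subset of an affine space. Since $k$ is infinite, some
pair satisfies all three.

Set $N=R/(J)$ and $B=R/(W_1)\oplus R/(W_2)$. Both modules are short. For
$\alpha=1,2$ one has $(J)\cap(W_\alpha)=\fm^2=(J)(W_\alpha)$, so
$\Tor^R_1(B,N)=0$. One also has $(J+W_1)\cap(J+W_2)=(J)$, so $b=(1,1)$ satisfies
the hypothesis of Proposition \ref{prop:closure}. That result yields $M$, and
\ref{ch:ranks} gives $\Tor^R_d(M,N)\ne0$.
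\end{proof}

We close with two cases that lie beyond these methods.

\begin{remark}
The module $N'$ of Corollary \ref{cor:both} has finite projective dimension, but
the construction does not give it finite length. One cannot simply apply
Proposition \ref{prop:closure} a second time, because it requires the fixed
module to embed in its tensor product with the module being replaced. We do not
know whether $\Tor_1^R(M,N)$ can vanish over a ring of positive dimension, when
$M$ and $N$ are non-zero and each has finite length and finite projective
dimension.

Proposition \ref{prop:ends} is proved only for short modules. The smallest case
that it leaves undecided is whether $\Tor^R_1(M,N)=0=\Tor^R_2(M,N)$ is possible
when $M$ has projective dimension $3$, and $M$ and $N\ne0$ have finite length.
\end{remark}

\end{document}
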